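# Badly distributed modular inverses without Linnik's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garaev and Shparlinski showed that the inverses of $1,\dots,N$ modulo a prime $p$ can fail to be uniformly distributed when $N\asymp(\log p)^A$, and proved related lower bounds for short Kloosterman sums. Their proof rests on Linnik's theorem and on three theorems about smooth numbers. We give a short, self-contained proof of all four of their theorems. The only estimates for primes that it assumes are those of Chebyshev and Mertens. It also extends the range of their power-type bounds from $\log N\asymp(\log p\log\log p)^{\gamma/(1+\gamma)}$ to $\log N\asymp(\log p)^\gamma$.

## 1. Introduction

For a prime $p>N$ and $1\le x\le N$, let $\bar x\in[1,p-1]$ be the inverse of $x$ modulo $p$. Put $e(t)=e^{2\pi it}$ and

$$
S(a)=\sum_{x\le N}e(a\bar x/p),\qquad
D_p(N)=\sup_{0\le\alpha\le1}\left|\frac{\#\{x\le N:\bar x/p\le\alpha\}}N-\alpha\right|.
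$$

### Known results

Bourgain and Garaev [BG] proved that the points $\bar x/p$ are uniformly distributed once $\log N\ge(\log p)^{2/3+\varepsilon}$. In the other direction, Garaev and Shparlinski [GS, Theorems 1.1–1.4] proved the following for all large $N$.

* For fixed $A>1$, there is a prime $p$ with $(\log p)^A\asymp N$ such that $D_p(N)\gg1$ and $\sum_{a=1}^k|S(a)|\gg kN$ for $k_0\le k\le N$.
* For fixed $0<\gamma<1$, there is a prime $p$ with $\log N\asymp(\log p\log\log p)^{\gamma/(1+\gamma)}$ such that $D_p(N)\gg N^{-\gamma}$ and $\sum_{a=1}^k|S(a)|\gg kN^{1-\gamma}$ for $\beta N^\gamma<k<N$.

Here $k_0=k_0(A)$ and $\beta=\beta(\gamma)$. I know of no other proof or improvement of these lower bounds.

### Results of this paper

We treat two settings together:

* **(a)** $A>1$ is fixed, $T=N$ and $L_0=N^{1/A}$;
* **(b)** $0<\gamma<1$ is fixed, $T=N^{1-\gamma}$ and $L_0=(\log N)^{1/\gamma}$.

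Constants may depend on $A$ or $\gamma$, and $N$ is always sufficiently large.

**Theorem 1.** *In either setting there is a constant $\beta$ with the following property. For every $L\ge L_0$ there is a prime $p>N$ with $\log p\asymp L$ such that*

$$
D_p(N)\gg \frac TN
\qquad\text{and}\qquad
\sum_{a=1}^k|S(a)|\gg kT\quad\text{for all integers }k\in[\beta N/T,\,N].
$$

Setting (a) with $L=L_0$ gives Theorems 1.1 and 1.2 of [GS]. In setting (b), take $L=(\log N)^{1+1/\gamma}/\log\log N$. Then $\log p\log\log p\asymp(\log N)^{(1+\gamma)/\gamma}$, which gives Theorems 1.3 and 1.4 of [GS]. Taking $L=L_0$ instead gives the longer range $\log N\asymp(\log p)^\gamma$.

If one only wants a single large sum, the prime need not be specially chosen.

**Theorem 2.** *In either setting there is a constant $C$ such that $\max_{p\nmid a}|S(a)|\gg T$ for every prime $p$ with $\log p\ge CL_0$.*

Thus square-root cancellation fails at length $\exp((\log p)^{1/2-\varepsilon})$ for every large prime. The corresponding exponent in [GS] is $1/3$, for special primes.

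### What is simpler

We keep the starting point of [GS]: if $x\mid p+1$, then $\bar x/p\le2/x$. One therefore wants $p+1$ to have many divisors of size about $N$. Every theorem that [GS] quotes to carry this out is replaced by a short direct argument.

| Step | Quoted in [GS] | Used here |
|---|---|---|
| Finding $p$ | Linnik's theorem | Brun's sieve, Parseval, and an Euler product at one real point |
| Divisors in (a) | The asymptotic formula for smooth numbers | Mertens' estimate |
| Divisors in (b) | The Konyagin–Pomerance and Hildebrand–Tenenbaum theorems | One binomial coefficient |
| Exponential sums | An Erdős–Turán inequality | Positivity of the Fejér kernel |

The main saving is the first. Linnik's theorem now has elementary proofs [GHS, MMT, Gr], but they remain substantial. The most recent that I know, Granville's [Gr], builds on work of Pollack and on [MMT]. It uses OpenAI's argument excluding Siegel zeros, the Brun–Titchmarsh inequality and an exact form of the linear sieve.

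The present problem does not need Linnik's theorem, because we may *delete a bounded number of primes from the modulus*. This removes every troublesome character. Dirichlet's classical argument, with the expansion $\log|1+w|=\operatorname{Re}w+O(|w|^2)$, then produces a prime of the right size in under a page. No zeros of $L$-functions appear, and we do not even need $L(1,\chi)\ne0$.

The separate ingredients have precedents. Deleting a prime from each exceptional conductor is a device used in [AGP], there together with zero-density estimates. Dirichlet series over integers without small prime factors are used in [K]. Combining a sieve with Parseval's identity is a feature of [GHS, MMT, Gr]. The counting arguments and the use of the Fejér kernel are of a classical kind. What is new is the resulting short proof, in particular that of Proposition 5, together with the longer range in Theorem 1(b) and the extension to all primes in Theorem 2.

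### What we assume

The letters $p,q$ denote primes. We use the basic properties of Dirichlet characters (orthogonality and conductors), Chebyshev's estimates

$$
\sum_{q\le y}\log q\ll y,\qquad \pi(y)-\pi(y/2)\gg \frac y{\log y},
$$

and Mertens' estimates

$$
\sum_{q\le y}\frac1q=\log\log y+\text{const}+o(1),\qquad
V(y):=\prod_{q\le y}\Big(1-\frac1q\Big)\asymp\frac1{\log y},
$$

where $y\ge2$. Everything else, including the sieve estimate, is proved below.

## 2. An integer with many divisors

Given a set $\mathcal E$ of primes, call an integer *$\mathcal E$-free* if it has no prime factor in $\mathcal E$.

**Lemma 3.** *Fix $B\ge0$. In either setting there is a positive integer $M$ with $\log M\ll L_0$ and the following property. For every set $\mathcal E$ of at most $B$ primes, there is an integer $H\ge1$ such that the number of $\mathcal E$-free divisors of $M$ in $[N/H,N]$ is $\gg_B HT$.*

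*Proof.* **(a)** Fix an integer $r>A$ and put

$$
w=N^{1/(r+1)},\qquad y=N^{1/r},\qquad M=(\lfloor y\rfloor!)^{r+1}.
$$

Then $\log M\ll y\log y\ll L_0$. Consider the $\mathcal E$-free products $x=dq_1\cdots q_r$ with

$$
w<q_i\le y,\qquad 1\le d\le t:=N/(q_1\cdots q_r).
$$

Since $1\le t<w$, each such $x$ divides $M$ and arises at most $r!$ times. By inclusion–exclusion, there are at least $\max(1,\,2^{-B}t-2^B)\gg t$ choices of $d$. By Mertens' estimate, the number of different $x\le N$ obtained is therefore

$$
\gg N\Bigg(\sum_{\substack{w<q\le y\\ q\notin\mathcal E}}\frac1q\Bigg)^r
=N\big(\log(1+1/r)+o(1)\big)^r.
$$

So there are at least $cN$ of them, for a constant $c>0$. With $H=\lceil2/c\rceil$, at least $cN/2\gg HN$ of them lie in $[N/H,N]$.

**(b)** Fix $c>0$ such that $(y/2,y]$ contains at least $cy/\log y+B$ primes for all large $y$. Put

$$
y=\Big(\frac{4\log N}{c}\Big)^{1/\gamma},\qquad
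M=\prod_{y/2<q\le y}q,\qquad
r=\Big\lfloor\frac{\log N}{\log y}\Big\rfloor,\qquad
H=2^r\lceil y\rceil.
$$

Then $\log M\ll y\ll L_0$. Since $N/y<y^r\le N$, every product of $r$ distinct prime factors of $M$ lies in $[N/H,N]$. The number $n$ of prime factors of $M$ outside $\mathcal E$ satisfies $n/r\ge cy/\log N=4y^{1-\gamma}$. Hence the number of $\mathcal E$-free products is

$$
\binom nr\ge\Big(\frac nr\Big)^r\ge4^r(y^r)^{1-\gamma}\ge\frac{4^r}{y}N^{1-\gamma}\ge HN^{1-\gamma}.
$$

The last step uses $2^r\ge y\lceil y\rceil$, which holds because $r\asymp\log N/\log\log N$ and $\log y\asymp\log\log N$. ∎

## 3. Finding the prime

Call an integer $n$ *$z$-rough* if $n>1$ and $n$ has no prime factor $\le z$. Let $\Phi(X,z;m,a)$ count the $z$-rough $n\le X$ with $n\equiv a\pmod m$. We need a weak form of the fundamental lemma of the sieve. It is standard, and Section 5 gives a proof.

**Lemma 4.** *If $(a,m)=1$, $z\ge(2m)^{20}$ and $X=z^u$ with $u\ge1$, then*

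$$
\varphi(m)\,\Phi(X,z;m,a)=XV(z)\big(1+O(u^{-2})\big),
$$

*with an absolute implied constant.*

The next statement takes the place of Linnik's theorem.

**Proposition 5.** *There is an absolute constant $B$ with the following property. For every integer $M\ge1$ and every $z\ge(2M)^{20}$, there are a set $\mathcal E$ of at most $B$ primes and a prime $p\in(z,z^B]$ such that every $\mathcal E$-free divisor of $M$ divides $p+1$.*

*Proof.* Let $K\ge1$ be a constant to be chosen at the end. All implied constants in this proof are absolute and independent of $K$. Let $\mathcal R$ be the set of $z$-rough integers, and put

$$
s=1+\frac1{K\log z},\qquad \kappa=sV(z)\log z\asymp1,\qquad
R(\chi)=\sum_{n\in\mathcal R}\frac{\chi(n)}{n^s}.
$$

**Step 1: a mean square bound.** Let $m\mid M$ and $(a,m)=1$. Partial summation, Lemma 4 and the substitution $X=z^u$ give

$$
\begin{aligned}
\varphi(m)\sum_{\substack{n\in\mathcal R\\ n\equiv a\ (m)}}\frac1{n^s}
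&=s\int_z^\infty\frac{\varphi(m)\Phi(X,z;m,a)}{X^{s+1}}\,dX\\
&=\kappa\int_1^\infty e^{-u/K}\big(1+O(u^{-2})\big)\,du=\kappa K+O(1).
\end{aligned}
\tag{1}
$$

In the same way,

$$
\varphi(m)\sum_{\substack{n\in\mathcal R,\ n>z^{K^2}\\ n\equiv a\ (m)}}\frac1{n^s}
\ll\int_{K^2}^\infty e^{-u/K}\,du=Ke^{-K}\ll1. \tag{2}
$$

The left side of (1) equals $\sum_{\chi\bmod m}\bar\chi(a)R(\chi)$. Averaging over the reduced classes $a$ shows that the principal character $\chi_0$ has $R(\chi_0)=\kappa K+O(1)$. As $R(\chi_0)\ge0$, it follows that

$$
1+R(\chi_0)\gg K. \tag{3}
$$

Subtracting $R(\chi_0)$ from (1) gives the first of the bounds

$$
\sum_{\chi\ne\chi_0}\bar\chi(a)R(\chi)\ll1,
\qquad
\sum_{\chi\ne\chi_0}|R(\chi)|^2\ll1. \tag{4}
$$

The second follows by taking the mean square of the first over $a$.

**Step 2: deleting primes.** By (4) with $m=M$, only $O(1)$ nonprincipal characters modulo $M$ have $|R(\chi)|>1/2$. Form $\mathcal E$ by choosing one prime factor of the conductor of each. From now on, let $m$ be the largest $\mathcal E$-free divisor of $M$.

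A nonprincipal character modulo $m$ induces a nonprincipal character modulo $M$ whose conductor is $\mathcal E$-free. The two characters have the same value of $R$, since every element of $\mathcal R$ is coprime to $M$. Hence

$$
|R(\chi)|\le\tfrac12\qquad\text{for every }\chi\ne\chi_0\text{ modulo }m. \tag{5}
$$

**Step 3: taking logarithms.** The Euler product $1+R(\chi)=\prod_{p>z}(1-\chi(p)p^{-s})^{-1}$ gives

$$
\log|1+R(\chi)|=\operatorname{Re}\sum_{p>z}\frac{\chi(p)}{p^s}+O(1/z).
$$

Multiply by the real number $\chi(-1)$ and sum over the $\varphi(m)\le z$ characters modulo $m$. This yields

$$
\varphi(m)\sum_{\substack{p>z\\ p\equiv-1\ (m)}}\frac1{p^s}
=\sum_{\chi}\chi(-1)\log|1+R(\chi)|+O(1).
$$

By (3), the principal character contributes at least $\log K-O(1)$. For $|w|\le1/2$ we have $\log|1+w|=\operatorname{Re}w+O(|w|^2)$. So by (5) and (4), the other characters contribute

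$$
\operatorname{Re}\sum_{\chi\ne\chi_0}\chi(-1)R(\chi)+O\Big(\sum_{\chi\ne\chi_0}|R(\chi)|^2\Big)=O(1).
$$

Removing the primes $p>z^{K^2}$ by means of (2), we obtain

$$
\varphi(m)\sum_{\substack{z<p\le z^{K^2}\\ p\equiv-1\ (m)}}\frac1{p^s}\ge\log K-O(1).
$$

The right side is positive when $K$ is a large absolute constant. So some prime $p\in(z,z^{K^2}]$ satisfies $m\mid p+1$. Take $B$ larger than both $K^2$ and the bound for $\#\mathcal E$. ∎

## 4. Proofs of the theorems

**Lemma 6.** *Suppose that $J\ge1$ of the real numbers $t_1,\dots,t_N$ lie, modulo $1$, in an interval of length $1/N$. Then for every integer $k$ with $5N/J\le k\le N$,*

$$
\sum_{a=1}^k\Big|\sum_{x\le N}e(at_x)\Big|\ge\frac{kJ}{10}.
$$

*Proof.* The Fejér kernel

$$
F(t)=\sum_{|a|<k}\Big(1-\frac{|a|}k\Big)e(at)=\frac1k\Big(\frac{\sin\pi kt}{\sin\pi t}\Big)^2
$$

is nonnegative, and $F(t)\ge4k/\pi^2>2k/5$ for $|t|\le1/(2k)$. If $\theta$ is the midpoint of the interval, then

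$$
\frac{2kJ}5\le\sum_{x\le N}F(t_x-\theta)\le N+2\sum_{a=1}^k\Big|\sum_{x\le N}e(at_x)\Big|.
$$

Now use $N\le kJ/5$. ∎

**Proof of Theorem 1.** Take $B$ from Proposition 5 and then $M$ from Lemma 3. Apply Proposition 5 with $z=(2M)^{20}e^L$ to obtain $\mathcal E$ and $p$. Then $p>e^{L_0}>N$ and $\log p\asymp\log z\asymp L$.

By Lemma 3, for some integer $H\ge1$ there are $\gg HT$ divisors $x$ of $p+1$ in $[N/H,N]$. Each satisfies $\bar x\le(p+1)/x$, so

$$
0<\bar x/p\le2H/N.
$$

By the pigeonhole principle, some interval $\big((j-1)/N,\,j/N\big]\subseteq[0,1]$ with $j\le2H$ contains $J\gg T$ of the points $\bar x/p$. Applying the definition of the discrepancy at its two endpoints gives

$$
2D_p(N)\ge(J-1)/N\gg T/N.
$$

Lemma 6 with $t_x=\bar x/p$ gives the bound for the exponential sums. ∎

**Proof of Theorem 2.** Take $M$ from Lemma 3 with $\mathcal E=\varnothing$. If $C$ is large, then $p>MN$. For each of the $\gg T$ divisors $x\le N$ of $M$, we have $M\bar x\equiv M/x\pmod p$ and $0<M/(xp)<1/N$. Lemma 6 with $t_x=M\bar x/p$ and $k=N$ gives $|S(aM)|\gg T$ for some $1\le a\le N$. Finally, $p\nmid aM$ because $aM<p$. ∎

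## 5. Proof of the sieve estimate

We prove Lemma 4 by the Brun–Hooley form of truncated inclusion–exclusion [FH].

It suffices to prove the estimate for $u\ge20$ under the weaker hypothesis $z\ge2m$. Indeed, for $1\le u<20$ the lemma asserts only an upper bound. That bound follows on replacing $z$ by $z^{1/20}$, which can only increase $\Phi$ and changes $V(z)$ by a bounded factor.

So let $u\ge20$ and $z\ge2m$, and put $\ell=\lfloor u/20\rfloor$. Split the primes $q\le z$ not dividing $m$ into blocks

$$
\mathcal P_j=\{q\nmid m:\ z^{2^{-j}}<q\le z^{2^{1-j}}\},\qquad j\ge1.
$$

Only finitely many blocks are nonempty. By Mertens' estimate, $\sum_{q\in\mathcal P_j}1/q\le C_0$ for an absolute constant $C_0$. Hence $V_j:=\prod_{q\in\mathcal P_j}(1-1/q)\gg1$.

Let $\omega_j(n)$ be the number of primes in $\mathcal P_j$ that divide $n$. Let $I_j$ be the indicator function of the condition $\omega_j=0$, and put

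$$
U_j=\sum_{i=0}^{2\ell j}(-1)^i\binom{\omega_j}{i},\qquad
W_j=\binom{\omega_j}{2\ell j+1}.
$$

If $\omega_j=0$, then $U_j=1$. Otherwise $U_j=\binom{\omega_j-1}{2\ell j}$, which lies in $[0,W_j]$. Therefore $I_j\le U_j\le I_j+W_j$, and

$$
U-W\le\prod_jI_j\le U,
\qquad\text{where}\quad U=\prod_jU_j,\quad W=\sum_jW_j\prod_{i\ne j}U_i. \tag{6}
$$

Write $\langle f\rangle$ for the mean of a periodic function $f$ on the integers. Then $\langle I_j\rangle=V_j$ and

$$
\langle W_j\rangle\le\frac{C_0^{2\ell j+1}}{(2\ell j+1)!}\ll\frac{V_j}{(\ell j)^2},
\qquad V_j\le\langle U_j\rangle\le V_j+\langle W_j\rangle.
$$

Different blocks are independent by the Chinese remainder theorem, so

$$
\langle U\rangle=\big(1+O(\ell^{-2})\big)\prod_jV_j,\qquad
\langle W\rangle\ll\ell^{-2}\prod_jV_j. \tag{7}
$$

The number $\binom{\omega_j(n)}i$ counts the divisors of $n$ that are products of $i$ distinct primes of $\mathcal P_j$. So each of $U$ and $W$ has the form $f(n)=\sum_{d\mid n}c_d$ with $|c_d|\le1$. (For $W$, note that $d$ determines the index $j$ in (6).) Moreover $c_d=0$ unless $(d,m)=1$ and

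$$
d\le\prod_{j\ge1}z^{(2\ell j+1)2^{1-j}}=z^{8\ell+2}\le\sqrt X.
$$

Consequently, for $f=U$ and for $f=W$,

$$
\sum_{\substack{1<n\le X\\ n\equiv a\ (m)}}f(n)=\sum_dc_d\Big(\frac X{md}+O(1)\Big)=\frac Xm\langle f\rangle+O(\sqrt X).
$$

Now sum (6) over these $n$. Using (7) and $\prod_jV_j=V(z)\,m/\varphi(m)$, we get

$$
\varphi(m)\Phi(X,z;m,a)=XV(z)\big(1+O(u^{-2})\big)+O(m\sqrt X).
$$

The last error term is absorbed by the first, because $m\le X^{1/20}$ and $V(z)u^{-2}\gg(\log X)^{-2}$. ∎

## References

[AGP] W. R. Alford, A. Granville and C. Pomerance, *There are infinitely many Carmichael numbers*, Ann. of Math. 139 (1994), 703–722.

[BG] J. Bourgain and M. Z. Garaev, *Sumsets of reciprocals in prime fields and multilinear Kloosterman sums*, Izv. Math. 78 (2014), 656–707.

[FH] K. Ford and H. Halberstam, *The Brun–Hooley sieve*, J. Number Theory 81 (2000), 335–350.

[GS] M. Z. Garaev and I. E. Shparlinski, *On the distribution of modular inverses from short intervals*, arXiv:2304.07953 (2023).

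[Gr] A. Granville, *Consequences of "No Siegel zeros"*, arXiv:2611.40179 (2026).

[GHS] A. Granville, A. J. Harper and K. Soundararajan, *A new proof of Halász's theorem, and its consequences*, Compos. Math. 155 (2019), 126–163.

[K] D. Koukoulopoulos, *Pretentious multiplicative functions and the prime number theorem for arithmetic progressions*, Compos. Math. 149 (2013), 1129–1149.

[MMT] K. Matomäki, J. Merikoski and J. Teräväinen, *Primes in arithmetic progressions and short intervals without L-functions*, arXiv:2401.17570 (2024).
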